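\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lone}{\mathbf{L^1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\sgn}{sgn}

\title{On the Well Posedness of Balance Laws with Boundary:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Colombo and Guerra on
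systems of balance laws with a non local source and a non-characteristic
boundary. Approximate solutions are obtained by restarting the front tracking
algorithm for the homogeneous Cauchy problem. One $\Lone$ inequality, proved
here in full, gives their convergence, the Lipschitz dependence on the data and
on the boundary, and the tangency condition that characterizes the limit.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L50, 35L65.
\end{abstract}

\section{Introduction}

We consider the initial boundary value problem (IBVP) for $n$ balance laws
\begin{equation}\label{eq:BL}
\begin{cases}
\partial_t u+\partial_x f(u)=G(u) & x>\gamma(t)\\
b\big(u(t,\gamma(t))\big)=g(t) & t\ge0\\
u(0,x)=u_o(x) & x\ge\gamma(0).
\end{cases}
\end{equation}
The system is strictly hyperbolic and the operator $G$ may be non local. The
Lipschitz curve $\gamma$ travels faster than the first $\ell$ characteristic
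families and slower than the others, and $b$ prescribes $n-\ell$ conditions
along it.

For $G=0$, solutions with small total variation were constructed
in~\cite{Goodman,Amadori}. Their stability was proved in~\cite{AmadoriColombo}
for $n=2$ and in~\cite{DonadelloMarson} for all $n$. Characteristic boundaries
are studied, for instance, in~\cite{Amadori,AMS}, and non local sources on the
whole line in~\cite{CGnonlocal}. Colombo and Guerra~\cite[Theorem~3.2]{CG}
proved that~\eqref{eq:BL} generates a process, Lipschitz in $u_o$, $g$ and
$\gamma$, and determined by its tangent vector. We prove this result again as
Theorem~\ref{thm:main}, together with its homogeneous
counterpart~\cite[Theorem~2.2]{CG}.

The proof in~\cite{CG} has two stages. The first develops front tracking in the
presence of the boundary, including the count of fronts and of their generation
orders. The second adds the source by means of semicontinuous extensions of the
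functionals~\cite{CGfunctional}, a commutator estimate and a theorem on
differential equations in metric spaces~\cite{CGmetric}. The trace estimates and
the dependence on $\gamma$ are proved once in each stage.

Two choices reduce this to one stage and remove the need for those tools. First,
the boundary condition is imposed only at discrete times. In between we solve a
Cauchy problem, whose fronts pass through $\gamma$, so the standard algorithm is
used unchanged. Second, the source enters as a correction which grows linearly
during each time step. The approximate solutions are then continuous in time,
and any two of them can be compared directly, whatever their time steps. That
comparison is Proposition~\ref{prop:key}. Apart from basic facts on the Riemann
problem, the only result we quote is Theorem~\ref{thm:FT}, which involves neither
a boundary nor a source.

The ingredients have the following origins. The map $F$ in~\eqref{eq:F}, the
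comparison of two solutions along $\max\{\gamma,\bar\gamma\}$ and the constant
factor that weighs the outgoing families are taken from~\cite{CG}; for the last
see also~\cite{DonadelloMarson}. The weights~\eqref{eq:W} are otherwise those of
Bressan, Liu and Yang~\cite{BLY}, and inserting a perturbed solution in their
functional is an idea of Amadori and Guerra~\cite{AmadoriGuerra}. The
coordinates~\eqref{eq:q} and the identity~\eqref{eq:RH}, which keep
Lemma~\ref{lem:front} short, come from Hu and LeFloch~\cite{HuLeFloch,LeFloch}.
A front by front proof of stability for the Cauchy problem also appears
in~\cite[Section~5.2]{ZLH}. Fractional steps for balance laws are used
in~\cite{DafermosHsiao}, and bounds on the waves that cross a curve are
classical, see~\cite[Chapter~14]{Dafermos}.

Section~\ref{sec:hom} states the result for $G=0$ and Section~\ref{sec:source}
the general one. The approximate solutions are studied in
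Section~\ref{sec:approx}, and both theorems are proved in
Section~\ref{sec:proofs}.

\section{The IBVP without Source}\label{sec:hom}

Functions of bounded variation are taken right continuous, and $\norm{\cdot}$ is
the norm of $\Lone(\R;\R^n)$. Fix an open set $\Omega\subseteq\R^n$ containing
$0$, an index $\ell\in\{1,\dots,n-1\}$ and $c>0$. The hypotheses are those
of~\cite{CG}.
\begin{description}
\item[(f)] The flux $f\colon\Omega\to\R^n$ is smooth. The matrix $Df(u)$ has real
eigenvalues $\lambda_1(u)<\dots<\lambda_n(u)$, with unit eigenvectors $r_i(u)$.
Every field is genuinely nonlinear, $\nabla\lambda_i\cdot r_i>0$, or linearly
degenerate, $\nabla\lambda_i\cdot r_i\equiv0$.
\item[($\boldsymbol\gamma$)] The curve $\gamma\colon\R^+\to\R$ is Lipschitz, and
$\lambda_\ell(u)+c\le\dot\gamma(t)\le\lambda_{\ell+1}(u)-c$ for a.e.~$t$ and all
$u\in\Omega$.
\item[(b)] The map $b\colon\Omega\to\R^{n-\ell}$ is $\mathbf{C^1}$, $b(0)=0$, and
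the vectors $Db(0)\,r_i(0)$, $i>\ell$, are linearly independent.
\end{description}
Let $\chi_t$ be the characteristic function of $[\gamma(t),+\infty[$ and set
\[
\cU_\delta=\{u\in\Lone(\R;\Omega):\tv(u)\le\delta\},\qquad
\cU_\delta(t)=\{u\in\cU_\delta:u=\chi_tu\}.
\]
We measure the boundary datum by $\norm{g}_{\BV}=\sup|g|+\tv(g)$.

\begin{definition}\label{def:sol}
Let $G=0$. A solution to~\eqref{eq:BL} on $[0,T]$ is a map
$u\in\mathbf{C^0}([0,T];\Lone(\R;\Omega))$ such that
\begin{enumerate}
\item $u(0)=u_o$, and $u(t,x)=0$ for $x<\gamma(t)$;
\item $b\big(u(t,\gamma(t)+)\big)=g(t)$ for a.e.~$t$;
\item $\partial_tu+\partial_xf(u)=0$ and
$\partial_t\eta(u)+\partial_x\Psi(u)\le0$ as distributions on $x>\gamma(t)$, for
every convex $\mathbf{C^2}$ entropy $\eta$ with flux $\Psi$.
\end{enumerate}
\end{definition}

For small $w$ and $g_o$ there is a unique small state $\beta=\beta(w,g_o)$ such
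that $b(\beta)=g_o$ and the Riemann problem with left state $\beta$ and right
state $w$ has no waves of the families $1,\dots,\ell$, see
Section~\ref{sec:approx}. With $\cS$ the Standard Riemann Semigroup of $f$, put
\begin{equation}\label{eq:F}
\cE_tu=\chi_tu+(1-\chi_t)\,\beta\big(u(\gamma(t)),g(t)\big),\qquad
F(t,t_o)u=\chi_{t_o+t}\,\cS_t\,\cE_{t_o}u .
\end{equation}
The distance on $[s,t]$ between two pairs $(\gamma,g)$ and $(\bar\gamma,\bar g)$
is
\[
d(s,t)=\int_s^t|g-\bar g|\,d\tau+\sup_{[s,t]}|\gamma-\bar\gamma| .
\]

\begin{theorem}\label{thm:hom}
Assume {\bf(f)}, {\bf($\boldsymbol\gamma$)}, {\bf(b)} and $G=0$. There are
$\delta,L>0$ such that, if $\norm{g}_{\BV}$ is small enough, there exist closed
sets $\cD_t\supseteq\cU_\delta(t)$ of functions in $(\Lone\cap\BV)(\R;\Omega)$
vanishing for $x<\gamma(t)$, and maps $P(t,t_o)\colon\cD_{t_o}\to\cD_{t_o+t}$,
defined for all $t,t_o\ge0$, with these properties.
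\begin{enumerate}[1)]
\item $P(0,t_o)=\mathrm{Id}$ and $P(t+s,t_o)=P(t,t_o+s)\circ P(s,t_o)$.
\item Let $\bar P$ correspond to a pair $(\bar\gamma,\bar g)$ obeying the same
hypotheses. For $u,\bar u$ in the respective domains and $\omega\in\Lone$ with
small total variation,
\begin{multline*}
\norm{P(t,t_o)u-\bar P(t',t_o')\bar u-\omega}
\le L\big\{\norm{u-\bar u-\omega}+|t-t'|+|t_o-t_o'|\\
+d(t_o,t_o+t)+t\,\tv(\omega)\big\}.
\end{multline*}
\item $\norm{P(t,t_o)u-F(t,t_o)u}=o(t)$ as $t\to0+$, for each $u\in\cD_{t_o}$.
\item For $u_o\in\cD_0$, the map $t\mapsto P(t,0)u_o$ solves~\eqref{eq:BL} on
every interval $[0,T]$.
\end{enumerate}
No other family of maps between the sets $\cD_t$ satisfies 1), 2) with
$\omega=0$, and~3).
\end{theorem}

Smallness of $g$ has to include its size, as it does in~\cite[Lemma~4.1]{CG},
since a constant far from the range of $b$ has zero variation. We have also
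corrected two misprints in the statements of~\cite{CG}: the trace is taken at
$\gamma(t)$, and the supremum of $|\gamma-\bar\gamma|$ over $[t_o,t_o+t]$.

\section{The IBVP with a Non Local Source}\label{sec:source}

The hypothesis on the source is the following.
\begin{description}
\item[(G)] There are $\delta_o,L_1,L_2>0$ such that
$G\colon\cU_{\delta_o}\to\Lone(\R;\R^n)$ satisfies
$\norm{G(u)-G(v)}\le L_1\norm{u-v}$ and $\tv(G(u))\le L_2$ for all
$u,v\in\cU_{\delta_o}$.
\end{description}
Solutions are defined as in Definition~\ref{def:sol}, with $G(u)$ and
$D\eta(u)\,G(u)$ as the right hand sides in~3.

\begin{theorem}\label{thm:main}
Assume {\bf(f)}, {\bf($\boldsymbol\gamma$)}, {\bf(b)}, {\bf(G)}. There are
$\delta,L,T>0$ such that, if $\norm{g}_{\BV}$ is small enough, there exist closed
sets $\hat\cD_t\subseteq\cD_t$ and maps
$\hat P(t,t_o)\colon\hat\cD_{t_o}\to\hat\cD_{t_o+t}$, defined for
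$0\le t_o\le t_o+t\le T$, with these properties.
\begin{enumerate}[i)]
\item $\hat\cD_t\supseteq\cU_\delta(t)$.
\item $\hat P(0,t_o)=\mathrm{Id}$ and
$\hat P(t+s,t_o)=\hat P(t,t_o+s)\circ\hat P(s,t_o)$.
\item Let $\bar P$ correspond to the same $G$ and to a pair $(\bar\gamma,\bar g)$
obeying the same hypotheses. For $u,\bar u$ in the respective domains,
\begin{multline*}
\big\|\hat P(t,t_o)u-\bar P(t',t_o')\bar u\big\|
\le L\big\{\norm{u-\bar u}+d(t_o,t_o+t)\\
+(1+\norm{u})\,(|t-t'|+|t_o-t_o'|)\big\}.
\end{multline*}
\item Put $\hat F(t,t_o)u=P(t,t_o)u+t\,\chi_{t_o+t}\,G(u)$. For each
$u\in\hat\cD_{t_o}$,
\[
\big\|\hat P(t,t_o)u-\hat F(t,t_o)u\big\|=o(t)\qquad\text{as }t\to0+ .
\]
\item For $u_o\in\hat\cD_0$, the map $t\mapsto\hat P(t,0)u_o$
solves~\eqref{eq:BL} on $[0,T]$.
\end{enumerate}
No other family of maps between the sets $\hat\cD_t$ satisfies ii), iii) and iv).
\end{theorem}

The proof bounds the left hand side in iv) by a constant times
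$(1+\norm{u})\,t^2$.

\section{The Approximate Solutions}\label{sec:approx}

We treat two settings together. Either {\bf(G)} holds and $T\le1$, or $G=0$,
$L_1=L_2=0$ and $T$ is arbitrary. The constants $C$ depend on $f$, $b$, $c$ and
$G$, and never on $T$.

For $u,v$ near $0$, let $\lambda_i(u,v)$ and $r_i(u,v)$ be the eigenvalues and
unit eigenvectors of $\int_0^1Df(u+\theta(v-u))\,d\theta$, with
$r_i(u,u)=r_i(u)$. They are smooth and symmetric in $(u,v)$. All states will lie
in a ball about $0$ so small that $|\lambda_i(u,v)-\lambda_i(0)|\le c/4$ and the
ranges of the different $\lambda_i$ are a positive distance apart. Set
$\hat\lambda=c+\max_i|\lambda_i(0)|$.

Let $S_k(\sigma)(u)$ and $\psi_k(\sigma)(u)$ be the $k$-th Hugoniot and Lax
curves through $u$, parametrized by arc length, see~\cite[Chapter~5]{Bressan}.
They coincide except in the \emph{rarefaction case}, where the field is genuinely
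nonlinear and $\sigma>0$; there they differ by $O(\sigma^3)$. The sizes
$E(u^-,u^+)\in\R^n$ of the waves solving a Riemann problem are $\mathbf{C^2}$
functions of its two states, and $E(u,u)=0$.

The state $\beta(w,g_o)$ is defined by $b(\beta)=g_o$ and $E_i(\beta,w)=0$ for
$i\le\ell$. At the origin, a vector in the kernel of the linearization in $\beta$
lies in the span of $r_{\ell+1}(0),\dots,r_n(0)$ and in the kernel of $Db(0)$. It
vanishes by~{\bf(b)}, so the Implicit Function Theorem applies. Since
$\beta(w,b(w))=w$,
\begin{equation}\label{eq:beta}
|\beta(w,g_o)-w|\le C\,|b(w)-g_o| .
\end{equation}

A \emph{step function} is piecewise constant with finitely many jumps. We use
front tracking for $\partial_tu+\partial_xf(u)=0$ on the whole line in the
following form.

\begin{theorem}[{\cite[Chapters~7 and~8]{Bressan}}]\label{thm:FT}
Let $w$ be a step function with small supremum and total variation. For each
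$\eps>0$ there is an \emph{$\eps$-solution} with datum $w$. This is a piecewise
constant function of $(t,x)$ which jumps along finitely many segments and half
lines, called fronts, and has the following properties.
\begin{enumerate}[(a)]
\item A physical front has a family $k\le n$ and a size $\sigma$, and its states
satisfy $u^+=\psi_k(\sigma)(u^-)$. Its speed is $\lambda_k(u^-,u^+)+O(\eps)$, and
$\sigma\le\eps$ in the rarefaction case. A non physical front has family $n+1$,
speed $\hat\lambda$ and size $|u^+-u^-|$. At each time the non physical sizes add
up to at most $\eps$.
\item The fronts leaving a jump $(w^-,w^+)$ of $w$ are physical and do not
approach one another. Those of family $k$ have sizes of one sign, with sum
$E_k(w^-,w^+)$.
\item At later times fronts start and end only at interactions between two
incoming fronts, of sizes $\sigma',\sigma''$. In each family the outgoing sizes
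have one sign, and their sum differs from that of the incoming ones by
$O(|\sigma'\sigma''|)$. The potential $Q$ drops by at least
$|\sigma'\sigma''|/2$.
\end{enumerate}
Here $Q=\sum|\sigma_\alpha\sigma_{\alpha'}|$ over the approaching pairs: those in
which the left front has the larger family, and those of one genuinely nonlinear
family in which some size is negative. As $\eps\to0$ and the data converge in
$\Lone$, the $\eps$-solutions converge to an orbit of the semigroup $\cS$, which
is Lipschitz for the $\Lone$ distance.
\end{theorem}

By finite speed of propagation, it is immaterial whether $w$ vanishes near
$-\infty$. The last sentence of the theorem is needed only to define $F$ and to
prove~3) in Theorem~\ref{thm:hom}.

A \emph{restarted $\eps$-solution} consists of finitely many $\eps$-solutions,
vanishing for large $x$, on consecutive intervals $[t_j,t_{j+1}[$. They need not
match at the times $t_j$. The \emph{strength} of a front is $|\sigma|$. Group the
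fronts by family and by the sign of $\sigma$. At a point $(t,x)$, take for each
group the excess, if any, of the strength leaving the point over the strength
reaching it. The sum of these excesses is the strength \emph{created} at $(t,x)$.
Thus the initial fronts count as created, and an interaction creates at most
$C|\sigma'\sigma''|$. We call $M(u)$ the total strength created in $u$. It bounds
the total strength present at any time.

Let $\Gamma$ be a curve satisfying {\bf($\boldsymbol\gamma$)}, and let
$X(\Gamma)$ be the total strength of the fronts that reach it. For small $\eps$,
the fronts of family $\le\ell$ move to the left relative to $\Gamma$, and the
others to the right, with relative speed at least $c/2$. The total strength of
the fronts moving towards $\Gamma$ drops by $|\sigma|$ when one of them arrives,
and grows only through creation away from $\Gamma$. Hence
\begin{equation}\label{eq:X}
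X(\Gamma)\le\text{the strength created away from }\Gamma .
\end{equation}

We now define the scheme. Let $u_o\in\Lone\cap\BV$ vanish for $x<\gamma(t_0)$. By
sampling $u_o$, choose a compactly supported step function $w_0=\chi_{t_0}w_0$
with $\tv(w_0)\le\tv(u_o)$ and $\norm{w_0-u_o}\le\eps$. Given $t_j\le T$ and
$w_j$, proceed as follows.
\begin{enumerate}
\item Choose a compactly supported step function $h_j$ with $\tv(h_j)\le L_2$ and
$\norm{h_j-G(w_j)}\le\eps$. If $G=0$, this means $h_j=0$.
\item Let $u$ be a $2^{-j}\eps$-solution with datum $\cE_{t_j}w_j$ at time $t_j$.
Stop it at a time $t_{j+1}\in[t_j+\eps/2,t_j+\eps]$ when no interaction occurs
and no front is on~$\gamma$.
\item For $t\in[t_j,t_{j+1}[$ set
\begin{equation}\label{eq:scheme}
\zeta(t)=(t-t_j)\,h_j,\qquad u^\eps(t)=\chi_t\,\big(u(t)+\zeta(t)\big),
\end{equation}
and let $w_{j+1}=u^\eps(t_{j+1}-)$.
\end{enumerate}
On $[t_0,T]$, the function $u$ is a restarted $\eps$-solution and $u^\eps$ is
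continuous in $\Lone$. Moreover $\sup|\zeta(t)|\le\tv(\zeta(t))\le L_2\eps$.

\begin{lemma}\label{lem:bounds}
If $\rho=\tv(u_o)+\norm{g}_{\BV}+L_2T+\eps$ is small enough, the scheme is
defined on $[t_0,T]$ and
\begin{equation}\label{eq:TV}
M(u)\le C_o\rho,\qquad\tv(u^\eps(t))\le C_o\rho
\end{equation}
for a constant $C_o\ge1$. For $t_0\le s\le t\le T$ and any curve
$\Gamma\ge\gamma$,
\begin{gather}
\int_s^t\big|b\big(u(\tau,\Gamma(\tau))\big)-g(\tau)\big|\,d\tau
\le C\Big(\eps+\sup_{[s,t]}(\Gamma-\gamma)\Big),\label{eq:trace}\\
\norm{u^\eps(t)-u^\eps(s)}\le C\Lambda\,(t-s),\label{eq:time}
\end{gather}
where $\Lambda=1$ if $G=0$ and $\Lambda=1+\norm{u_o}$ otherwise.
\end{lemma}

\begin{proof}
Suppose that a number of steps have been performed. Split the strength created so
far as $M=M_1+M_2+M_3$. Here $M_1$ is created at the times $t_j$ away from
$\gamma$, $M_2$ at interactions and $M_3$ at the points $(t_j,\gamma(t_j))$. The
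time $t_0$ contributes at most $C\rho$.

At time $t_{j+1}$ the fronts to the left of $\gamma$ are erased. To its right,
adjacent states $u^\pm$ become $u^\pm+z^\pm$, where $z=(t_{j+1}-t_j)h_j$. As $E$
is $\mathbf{C^2}$ and vanishes on the diagonal,
\[
|E(u^-+z^-,u^++z^+)-E(u^-,u^+)|\le C\big(|z^+-z^-|+|z^-|\,|u^+-u^-|\big).
\]
Solving the Riemann problem $(u^-,u^+)$ again creates nothing at a physical
front, and at most $C|\sigma|$ at a non physical one. So this time contributes at
most $C\big((t_{j+1}-t_j)L_2+2^{-j}\eps\big)$ to $M_1$, and $M_1\le C\rho$.

The potential $Q$ grows only at the times $t_j$, each time by at most $M$ times
the strength then created. Its total decrease is therefore at most $M^2$, and
$M_2\le CM^2$ by~(c).

Just after $t_j$ we have $b(u(t,\gamma(t)))=g(t_j)$, because the fronts leaving
$(t_j,\gamma(t_j))$ have family $>\ell$. If $X_j$ is the strength that reaches
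$\gamma$ during $]t_j,t_{j+1}[$, then on this interval
\begin{equation}\label{eq:mismatch}
\big|b\big(u(t,\gamma(t))\big)-g(t_j)\big|\le CX_j .
\end{equation}
By~\eqref{eq:beta}, the strength created at $(t_{j+1},\gamma(t_{j+1}))$ is at
most
\[
C\big(X_j+(t_{j+1}-t_j)L_2+|g(t_{j+1})-g(t_j)|\big).
\]
By~\eqref{eq:X}, $\sum_jX_j\le M_1+M_2$. Hence $M_3\le C(\rho+M_1+M_2)$, and
altogether
\begin{equation}\label{eq:boot}
M\le C_1(\rho+M^2).
\end{equation}
Assume inductively that $M\le2C_1\rho$ before time $t_j$. Then $w_j$ and
$\cE_{t_j}w_j$ have supremum and variation $O(\rho)$, so the next step can be
performed. It creates $O(\rho)$ at time $t_j$ and $O(Q(t_j+))=O(\rho^2)$
afterwards. Thus $M=O(\rho)$ before time $t_{j+1}$, and for small $\rho$
inequality~\eqref{eq:boot} restores $M\le2C_1\rho$. This proves~\eqref{eq:TV}.

For $\Gamma=\gamma$, the integral in~\eqref{eq:trace} is at most
$\eps\,(C\sum_jX_j+\tv(g))\le C\eps$, by~\eqref{eq:mismatch}. In general let
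$D=\sup_{[s,t]}(\Gamma-\gamma)$. The difference between $u(\tau,\Gamma(\tau))$
and $u(\tau,\gamma(\tau))$ is bounded by $C$ times the strength of the fronts in
$]\gamma(\tau),\gamma(\tau)+D]$. Along each front $x(\tau)$ change variable to
$y=x(\tau)-\gamma(\tau)$. Since $|\dot y|\ge c/2$, \eqref{eq:X} gives
\[
\int_s^t|u(\tau,\Gamma(\tau))-u(\tau,\gamma(\tau))|\,d\tau
\le C\int_0^DX(\gamma+y)\,dy\le CD ,
\]
and~\eqref{eq:trace} follows.

On $[t_j,t_{j+1}]$ the map $u^\eps$ has Lipschitz constant $C+\norm{h_j}$. This
proves~\eqref{eq:time} if $G=0$. Otherwise $\norm{h_j}\le C(1+\norm{w_j})$, so
that $1+\norm{w_j}\le e^{CT}(1+\norm{w_0})$ by induction, and~\eqref{eq:time}
holds again.
\end{proof}

To compare two small states $u,v$ we use the coordinates $q_i=q_i(u,v)$ given by
\begin{equation}\label{eq:q}
v-u=\sum_iq_i\,r_i(u,v),\quad\text{so that}\quad
f(v)-f(u)=\sum_iq_i\,\lambda_i(u,v)\,r_i(u,v).
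\end{equation}
Likewise $b(v)-b(u)=\sum_iq_i\,B\,r_i(u,v)$, where $B$ is the mean of $Db$ on the
segment from $u$ to $v$. By~{\bf(b)}, there is a constant $C_b$ with
\begin{equation}\label{eq:Cb}
\sum_{i>\ell}|q_i|\le C_b\Big(\sum_{i\le\ell}|q_i|+|b(v)-b(u)|\Big).
\end{equation}
Fix $K=1+8\hat\lambda C_b/c$. A \emph{weight} $W$ is a family of numbers
$W_{i,\nu}\in[1,K+1]$, with $i=1,\dots,n$ and $\nu=\pm1$. The weighted components
of $v-u$ and their flux through a line of speed $\mu$ are
\[
p_i=W_{i,\sgn q_i}\,|q_i|,\qquad
\cF(u,v,W,\mu)=\sum_ip_i\,\big(\lambda_i(u,v)-\mu\big),
\]
with $p_i=0$ if $q_i=0$. For bounded $\mu$, both are Lipschitz in all their
arguments.

\begin{lemma}\label{lem:front}
There are $\kappa,R>0$ with the following property. Let the states $u$, $v^-$ and
$v^+=S_k(\sigma)(v^-)$ have norm at most $R$, let $\mu=\lambda_k(v^-,v^+)$, and
let the weights $W^\pm$ satisfy
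\begin{equation}\label{eq:jumpW}
W^+_{i,\nu}-W^-_{i,\nu}=\kappa|\sigma|\cdot
\begin{cases}1&i<k\\ \nu&i=k\\ -1&i>k.\end{cases}
\end{equation}
Then $\Delta=\cF(u,v^+,W^+,\mu)-\cF(u,v^-,W^-,\mu)$ is at most $C\sigma^2$ in the
rarefaction case, and at most $0$ otherwise.
\end{lemma}

\begin{proof}
In this proof constants do not depend on $\kappa$ or $R$. The superscripts $\pm$
denote values at $(u,v^\pm,W^\pm)$. Put
\[
\varphi_i^\pm=q_i^\pm(\lambda_i^\pm-\mu),\qquad
N=\sum_{i\ne k}\big(|q_i^-|+|q_i^+|\big).
\]
We claim that
\begin{equation}\label{eq:speed}
\lambda_k^\pm-\mu=-a^\pm q_k^\mp+O(N),\qquad 0\le a^\pm\le C,
\end{equation}
with $a^\pm=0$ if the field is linearly degenerate. For a genuinely nonlinear
field, write
\[
\lambda_k^\pm-\mu=\lambda_k(u,v^\pm)-\lambda_k(v^\mp,v^\pm)
=-\xi^\pm\cdot(v^\mp-u),
\]
where $\xi^\pm$ is a mean of the gradient of $\lambda_k(\cdot,v^\pm)$. By
symmetry $\xi^\pm=\frac12\nabla\lambda_k(0)+O(R)$, so~\eqref{eq:q} gives the
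claim with $a^\pm=\xi^\pm\cdot r_k^\mp>0$. For a linearly degenerate field,
$\lambda_k(\cdot,v^\pm)$ equals $\mu$ on the $k$-th Hugoniot curve through
$v^\pm$. In the chart $u\mapsto q(u,v^\pm)$ this curve is the $k$-th axis. So $u$
is within $CN$ of it, and the claim holds.

By~\eqref{eq:q} and the Rankine--Hugoniot relation, the vector
\begin{equation}\label{eq:RH}
\sum_i\varphi_i^\pm\,r_i^\pm=f(v^\pm)-f(u)-\mu\,(v^\pm-u)
\end{equation}
is the same for both signs. Put $Z=a^-|q_k^-q_k^+|$. As
$|r_i^+-r_i^-|\le C|\sigma|$, we obtain from~\eqref{eq:RH} and~\eqref{eq:speed}
\[
|\varphi^+-\varphi^-|\le C|\sigma|\,|\varphi^-|\le C|\sigma|\,(N+Z).
\]

Let $\Delta_i$ be the $i$-th summand of $\Delta$. For $i\ne k$, the numbers
$\lambda_i^\pm-\mu$ have the sign of $i-k$ and stay away from $0$. So, for a
fixed weight, $p_i(\lambda_i-\mu)$ is a Lipschitz function of $\varphi_i$ alone,
and replacing $W^-$ by $W^+$ lowers this function by $\kappa|\sigma||\varphi_i|$.
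Hence $\Delta_i\le C|\varphi_i^+-\varphi_i^-|-\kappa|\sigma||\varphi_i^\pm|$ for
either sign, and
\begin{equation}\label{eq:others}
\sum_{i\ne k}\Delta_i\le C|\sigma|(N+Z)-\kappa|\sigma|N/C .
\end{equation}

Suppose that $\nu q_k^-\ge0$ and $\nu q_k^+\ge0$ for some $\nu=\pm1$. Then
$\varphi_k^-\le-Z+CRN$ by~\eqref{eq:speed}, and
\[
\Delta_k=\nu W^+_{k,\nu}(\varphi_k^+-\varphi_k^-)+\kappa|\sigma|\varphi_k^-
\le C|\sigma|(N+Z)-\kappa|\sigma|Z+C\kappa R|\sigma|N .
\]
Adding~\eqref{eq:others} gives $\Delta\le0$, if $\kappa$ is large and
$R\le1/\kappa$.

Suppose instead that $q_k^-q_k^+<0$. The derivative of $q_k(u,S_k(\sigma)(v^-))$
in $\sigma$ is $1+O(R)$. Therefore $q_k^+$ has the sign of $\sigma$ and
$|q_k^\pm|\le2|\sigma|$. By~\eqref{eq:speed},
\[
\Delta_k\le-a^+p_k^+q_k^-+a^-p_k^-q_k^++C|\sigma|N .
\]
If $\sigma<0$ or the field is linearly degenerate, the first two terms add up to
at most $-Z$. As $|\sigma|\le CR$, adding~\eqref{eq:others} gives $\Delta\le0$
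for $\kappa$ large and $R$ small. In the rarefaction case those two terms and $Z$
are $O(\sigma^2)$, so $\Delta\le C\sigma^2$.
\end{proof}

A \emph{correction} is a function $\zeta(\tau,x)$ which, on each of finitely many
time intervals, has the form $\zeta'(x)+\tau\zeta''(x)$ with compactly supported
step functions $\zeta',\zeta''$. We write $\dot\zeta=\zeta''$ and require
$\int\sup_x|\dot\zeta|\,d\tau\le1$.

\begin{proposition}\label{prop:key}
There is $\delta_*>0$ with the following property. On $[s,t]$, let $u,v$ be
restarted $\eps$-solutions and $\zeta,\bar\zeta$ corrections, with $M(u)$,
$M(v)$, $\tv(\zeta(\tau))$ and $\tv(\bar\zeta(\tau))$ at most $\delta_*$. Let
$\Gamma$ satisfy {\bf($\boldsymbol\gamma$)}. Assume that $U=u+\zeta$ and
$V=v+\bar\zeta$, cut off to $x\ge\Gamma(\tau)$, are $\Lone$ continuous in $\tau$.
Then $Y(\tau)=\int_{\Gamma(\tau)}^{+\infty}|U-V|\,dx$ satisfies
\begin{multline*}
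Y(t)\le C\,Y(s)+C\int_s^t\Big(\eps+\tv(\zeta)+\tv(\bar\zeta)
+\big\|\dot\zeta-\dot{\bar\zeta}\big\|\\
+\big|b\big(u(\tau,\Gamma(\tau))\big)-b\big(v(\tau,\Gamma(\tau))\big)\big|
\Big)\,d\tau .
\end{multline*}
\end{proposition}

\begin{proof}
Take $\delta_*\le1/(2\kappa)$ so small that all the states below have norm at
most $R$. Let $K_i=K$ for $i\le\ell$ and $K_i=1$ for $i>\ell$, and define
\begin{equation}\label{eq:W}
W_{i,\nu}(\tau,x)=K_i+\kappa A_{i,\nu}(\tau,x)\in[K_i,K_i+1].
\end{equation}
Here $A_{i,\nu}$ is the total strength of the following physical fronts:
\begin{itemize}
\item those of $u$ or $v$ which have family $>i$ and lie to the left of $x$, or
have family $<i$ and lie to the right of $x$;
\item if $\nu=1$, the $i$-fronts of $v$ to the left of $x$ and of $u$ to its
right;
\item if $\nu=-1$, the $i$-fronts of $u$ to the left of $x$ and of $v$ to its
right.
\end{itemize}
With $p_i$ computed from $(U,V,W)$, the functional
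$\Phi(\tau)=\int_{\Gamma(\tau)}^{+\infty}\sum_ip_i\,dx$ satisfies
$Y/C\le\Phi\le CY$.

At an interaction or a restart, the $q_i$ do not jump on $x>\Gamma$, and each
$A_{i,\nu}$ grows at most by the strength $m$ created at that time. So
$\Phi(\tau+)\le(1+\kappa m)\Phi(\tau-)$. The product of all these factors is at
most $e^{2\kappa\delta_*}\le e$. Between such times $\Phi$ is Lipschitz, and
almost everywhere
\begin{equation}\label{eq:dPhi}
\dot\Phi=\sum_\alpha\Big[\cF(U,V,W,\dot x_\alpha)\Big]_{x_\alpha-}^{x_\alpha+}
+\cF(U,V,W,\dot\Gamma)\Big|_{\Gamma+}
+\int_\Gamma^{+\infty}\sum_i\partial_\tau p_i\,dx .
\end{equation}
The sum runs over the jumps $x_\alpha>\Gamma$ of $u,v,\zeta,\bar\zeta$, and
$\partial_\tau p_i$ is the pointwise derivative. The terms $p_i\lambda_i$
in~\eqref{eq:dPhi} telescope to zero, because $U=V=0$ for large $x$. We bound the
three parts in turn.

\emph{The jumps.} Except at finitely many times, coinciding jumps have the same
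speed and can be crossed one after the other. So we may assume that only one of
$u,v,\zeta,\bar\zeta$ jumps at $x_\alpha$. At a non physical front or a jump of a
correction, $W$ is continuous and the bracket is at most $C$ times the size of
the jump.

At a $k$-front of $v$ of size $\sigma$, the weights satisfy~\eqref{eq:jumpW} and
$V^\pm=v^\pm+z$, with $|z|\le\tv(\bar\zeta)$. Put $\tilde V=S_k(\sigma)(V^-)$ and
$\mu=\lambda_k(V^-,\tilde V)$. The map $w\mapsto S_k(\sigma)(w)-w$ has Lipschitz
constant $C|\sigma|$, so Theorem~\ref{thm:FT}(a) yields
\begin{equation}\label{eq:defect}
|V^+-\tilde V|\le C|\sigma|(\eps+|z|),\qquad
|\dot x_\alpha-\mu|\le C(\eps+|z|).
\end{equation}
The jump of $\sum_ip_i$ is $O(|\sigma|)$. Replacing $V^+$ by $\tilde V$ and
$\dot x_\alpha$ by $\mu$ therefore changes the bracket by at most
$C|\sigma|(\eps+|z|)$. After the replacement it is at most $C\eps|\sigma|$, by
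Lemma~\ref{lem:front}. The same holds for the fronts of $u$, since exchanging the
two solutions only reverses the signs of $q$ and $\nu$. Hence the sum
in~\eqref{eq:dPhi} is at most $C\big(\eps+\tv(\zeta)+\tv(\bar\zeta)\big)$.

\emph{The boundary.} By {\bf($\boldsymbol\gamma$)}, \eqref{eq:Cb} and the choice
of $K$,
\[
\cF(U,V,W,\dot\Gamma)\le-\frac{Kc}2\sum_{i\le\ell}|q_i|
+4\hat\lambda\sum_{i>\ell}|q_i|\le C\,|b(U)-b(V)| ,
\]
and $|b(U)-b(V)|\le|b(u)-b(v)|+C\big(\tv(\zeta)+\tv(\bar\zeta)\big)$.

\emph{The integral.} The vector $q$ is a smooth matrix function of $(U,V)$
applied to $V-U$. Away from the jumps this gives
\[
|\partial_\tau p_i|\le C\big|\dot\zeta-\dot{\bar\zeta}\big|
+C\big(|\dot\zeta|+|\dot{\bar\zeta}|\big)\,|U-V| .
\]
The integral is thus at most
$C\|\dot\zeta-\dot{\bar\zeta}\|+C\big(\sup|\dot\zeta|+\sup|\dot{\bar\zeta}|\big)\Phi$.
The coefficient of $\Phi$ has time integral at most $2C$, and Gronwall's Lemma
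concludes the proof.
\end{proof}

\section{Proofs Related to Sections~\ref{sec:hom} and~\ref{sec:source}}
\label{sec:proofs}

Fix $\rho_o\le1$ so small that Lemma~\ref{lem:bounds} holds for $\rho\le\rho_o$,
that $C_o\rho_o\le\delta_*$, and that the first $\eps$-solution of the scheme
creates at most $\delta_*$ even if it is never stopped. Choose
$\delta'\le\rho_o/3$, put $\delta=\delta'/(2C_o)$ and assume
$\norm{g}_{\BV}\le\delta/2$. Under {\bf(G)}, take $\delta'$ no larger than the
$\delta$ chosen for $G=0$, and let $T=\min\{1,\delta/(2L_2)\}$. For small $\eps$,
the scheme can now be started from any datum in $\cU_{\delta'}(t_0)$, and
Proposition~\ref{prop:key} applies to it. Below, the terms $O(\eps)$ may depend
on $T$ and on the $\Lone$ norms of the data.

\begin{proof}[\bf Proof of i), ii), iii), 1) and 2)]
Let $u^\eps$ and $v^{\eps'}$, with $\eps'\le\eps$, be produced by the scheme for
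$(\gamma,g)$ and $(\bar\gamma,\bar g)$, from $(u,\zeta)$ and $(v,\bar\zeta)$ as
in~\eqref{eq:scheme}. They may start at different times, provided both are
defined on $[s,t]$. By~\eqref{eq:time} and {\bf(G)},
\begin{equation}\label{eq:source}
\big\|\dot\zeta-G(u^\eps)\big\|=O(\eps),\qquad
\big\|\dot\zeta-\dot{\bar\zeta}\big\|\le L_1\big\|u^\eps-v^{\eps'}\big\|+O(\eps).
\end{equation}
Apply Proposition~\ref{prop:key} with $\Gamma=\max\{\gamma,\bar\gamma\}$, which
satisfies {\bf($\boldsymbol\gamma$)}. By~\eqref{eq:trace}, the boundary term has
integral at most $C(\eps+d(s,t))$. The region $x<\Gamma$ contributes at most
$C\,d(s,t)$ to $\|u^\eps-v^{\eps'}\|$. Since $L_1T\le C$, Gronwall's Lemma gives
\begin{equation}\label{eq:Lip}
\big\|u^\eps(t)-v^{\eps'}(t)\big\|
\le C\Big(\big\|u^\eps(s)-v^{\eps'}(s)\big\|+d(s,t)\Big)+O(\eps).
\end{equation}

For identical data, \eqref{eq:Lip} shows that $u^\eps$ converges in
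$\mathbf{C^0}([t_0,T];\Lone)$ as $\eps\to0$, and that the limit does not depend
on the choices made in the scheme. Call its value at time $t_0+t$
$\hat P(t,t_0)u_o$. For $G=0$ we write $P$ instead, and $t$ is unrestricted. Next
let $v^{\eps'}$ start at an intermediate time $s$ from the limit of $u^\eps(s)$.
Then~\eqref{eq:Lip} proves the composition law in 1) and ii), whenever this
intermediate value lies in $\cU_{\delta'}$.

Let $\hat\cD_{t_o}$, respectively $\cD_{t_o}$, be the set of those
$u\in\cU_{\delta'}(t_o)$ whose whole orbit under $\hat P$, respectively $P$,
stays in $\cU_{\delta'}$. These sets are invariant by the composition law and
closed by~\eqref{eq:Lip}. By~\eqref{eq:TV}, the orbit of $u$ has total variation
at most $C_o(\tv(u)+\delta)$, so they contain $\cU_\delta(t_o)$. The choice of
$\delta'$ under {\bf(G)} gives $\hat\cD_{t_o}\subseteq\cD_{t_o}$. This proves i),
ii) and 1).

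Let now $G=0$, so that the corrections of the scheme vanish, and let $\omega$ be
a compactly supported step function with $\tv(\omega)\le\delta_*$. Apply
Proposition~\ref{prop:key} as above, but with $\bar\zeta=\omega$. On
$x<\Gamma(\tau)$, the norm of $u^\eps-v^{\eps}-\omega$ differs from
$\int_{-\infty}^{\Gamma(\tau)}|\omega|\,dx$ by at most $C\,d(s,t)$. The latter
integral varies by at most $\hat\lambda(t-s)\tv(\omega)$ on $[s,t]$. Therefore
\begin{multline}\label{eq:omega}
\norm{u^\eps(t)-v^\eps(t)-\omega}\le C\big(\norm{u^\eps(s)-v^\eps(s)-\omega}\\
+d(s,t)+(t-s)\tv(\omega)\big)+O(\eps).
\end{multline}
Let $\eps\to0$ in~\eqref{eq:time}, \eqref{eq:Lip} and~\eqref{eq:omega}. By
approximation, the last estimate extends to all $\omega\in\Lone$ with
$\tv(\omega)\le\delta_*$.

Finally put $\vartheta=|t-t'|+|t_o-t_o'|$. If $[t_o,t_o+t]$ and $[t_o',t_o'+t']$
meet, use~\eqref{eq:Lip} or~\eqref{eq:omega} on their intersection, and
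use~\eqref{eq:time} on the remaining pieces, each of length at most $\vartheta$.
If they are disjoint, then $t,t'\le\vartheta$ and~\eqref{eq:time} suffices. This
proves 2). It also proves iii), where $\vartheta\le2$ and hence
$\norm{\bar u}\vartheta\le\norm{u}\vartheta+2\norm{u-\bar u}$.
\end{proof}

\begin{proof}[\bf Proof of iv)]
Let $u_o\in\hat\cD_{t_o}$. Starting from the same $w_0$ at time $t_o$, let
$(u,\zeta)$ be produced by the scheme with source $G$, and $v$ by the scheme
without source. Apply Proposition~\ref{prop:key} on $[t_o,t_o+t]$, with
$\Gamma=\gamma$ and $\bar\zeta=(\tau-t_o)h_0$. The boundary term has integral
$O(\eps)$ by~\eqref{eq:trace}, and $\tv(\bar\zeta)\le L_2t$.
By~\eqref{eq:source} and~\eqref{eq:time},
\[
\big\|\dot\zeta-h_0\big\|\le L_1\norm{u^\eps(\tau)-w_0}+O(\eps)
\le C(1+\norm{u_o})\,t+O(\eps).
\]
As $\eps\to0$, the function $\chi_{t_o+t}\,(v+\bar\zeta)(t_o+t)$ tends to
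$\hat F(t,t_o)u_o$. Hence
\[
\big\|\hat P(t,t_o)u_o-\hat F(t,t_o)u_o\big\|\le C(1+\norm{u_o})\,t^2 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of 3)]
Let $u_o\in\cD_{t_o}$, $t>0$ and $x_o=\gamma(t_o)$. Let $\tilde u$ equal
$u_o(x_o)$ on $I=[x_o,x_o+3\hat\lambda t[$ and $u_o$ elsewhere. Then
$\tv(\tilde u)\le\tv(u_o)$, and $\norm{\tilde u-u_o}=o(t)$ by right continuity.
Since $\cE_{t_o}\tilde u-\cE_{t_o}u_o=\tilde u-u_o$ and $\cS$ is Lipschitz,
$\norm{F(t,t_o)\tilde u-F(t,t_o)u_o}=o(t)$.

Approximate $\tilde u$ by a step function $w$ as in the scheme, keeping its value
on $I$. Let $v$ be an $\eps$-solution with datum $\cE_{t_o}w$ at time $t_o$,
never restarted. The fronts leaving $(t_o,x_o)$ move away from $\gamma$ and do
not meet one another. All other fronts stay in
$x\ge x_o+3\hat\lambda t-\hat\lambda(\tau-t_o)$. So no front reaches $\gamma$
during $]t_o,t_o+t]$, and there $b(v(\tau,\gamma(\tau)))=g(t_o)$. Compare $v$
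with the scheme started from $u_o$ by Proposition~\ref{prop:key}, with
$\Gamma=\gamma$ and zero corrections. In the limit $\eps\to0$,
\[
\norm{P(t,t_o)u_o-F(t,t_o)\tilde u}
\le C\norm{u_o-\tilde u}+C\int_{t_o}^{t_o+t}|g(\tau)-g(t_o)|\,d\tau=o(t).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of v) and 4)]
Let $u^*=\lim u^\eps$, with $t_0=0$. Condition 1.~in Definition~\ref{def:sol} is
clear. Take $\Gamma=\gamma+y$ in~\eqref{eq:trace}, average over $y\in[0,D]$ and
let $\eps\to0$:
\[
\int_0^T\frac1D\int_0^D\big|b\big(u^*(t,\gamma(t)+y)\big)-g(t)\big|\,dy\,dt
\le CD .
\]
Each $u^*(t)$ has a right limit at $\gamma(t)$. Letting $D\to0$, condition
2.~follows by dominated convergence.

Let $\eta$ be a convex entropy with flux $\Psi$. The choices $\eta=\pm u_i$,
$\Psi=\pm f_i$ are allowed and give the equation itself. On $x>\gamma(t)$ the
function $u^\eps$ has no jumps in time, so that
\[
\partial_t\eta(u^\eps)+\partial_x\Psi(u^\eps)=D\eta(u^\eps)\,\dot\zeta
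+\sum_\alpha\Big[\Psi(u^\eps)-\dot x_\alpha\,\eta(u^\eps)
\Big]_{x_\alpha-}^{x_\alpha+}\,\delta_{x=x_\alpha(t)} .
\]
For a small jump along a Hugoniot curve, with its exact speed, the bracket is
$O(\sigma^2)$ in the rarefaction case and is non positive for Lax shocks and
contact discontinuities, see~\cite[Section~7.4]{Bressan}. By~\eqref{eq:defect},
the bracket is then at most $C\eps|\sigma|$ at each physical front. The remaining
jumps have total size at most $C\eps$. So at each time the positive parts of the
brackets add up to at most $C\eps$. By~\eqref{eq:source},
$D\eta(u^\eps)\dot\zeta\to D\eta(u^*)G(u^*)$ in $\Lone$, and condition
3.~follows.
\end{proof}

\begin{proof}[\bf Proof of the uniqueness statements]
This is the usual argument, see~\cite[Theorem~2.9]{Bressan}. Let $\tilde P$ act
between the sets $\hat\cD_t$ and satisfy ii), iv), and iii) with
$(\bar\gamma,\bar g)=(\gamma,g)$. For $u\in\hat\cD_{t_o}$ and $\tau\in[0,t]$ put
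\[
w(\tau)=\tilde P(\tau,t_o)u,\qquad z(\tau)=\hat P(t-\tau,t_o+\tau)\,w(\tau).
\]
The curve $z$ is Lipschitz by iii). By ii), iii) and iv), as $h\to0+$,
\[
\norm{z(\tau+h)-z(\tau)}
\le L\,\big\|\tilde P(h,t_o+\tau)w(\tau)-\hat P(h,t_o+\tau)w(\tau)\big\|=o(h).
\]
Hence $z$ is constant, and $\tilde P(t,t_o)u=z(t)=z(0)=\hat P(t,t_o)u$. The same
lines apply to $P$, with 1), 2), 3) in place of ii), iii), iv).
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Amadori} D.~Amadori. Initial-boundary value problems for nonlinear
systems of conservation laws. \emph{NoDEA Nonlinear Differential Equations
Appl.}, 4(1):1--42, 1997.

\bibitem{AmadoriColombo} D.~Amadori and R.~M. Colombo. Continuous dependence for
$2\times2$ conservation laws with boundary. \emph{J. Differential Equations},
138(2):229--266, 1997.

\bibitem{AmadoriGuerra} D.~Amadori and G.~Guerra. Uniqueness and continuous
dependence for systems of balance laws with dissipation. \emph{Nonlinear Anal.},
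49(7):987--1014, 2002.

\bibitem{AMS} F.~Ancona, A.~Marson, and L.~V. Spinolo. Existence of vanishing
physical viscosity solutions of characteristic initial-boundary value problems
for systems of conservation laws. arXiv:2401.14865.

\bibitem{Bressan} A.~Bressan. \emph{Hyperbolic Systems of Conservation Laws. The
One-Dimensional Cauchy Problem}. Oxford University Press, Oxford, 2000.

\bibitem{BLY} A.~Bressan, T.-P. Liu, and T.~Yang. $L^1$ stability estimates for
$n\times n$ conservation laws. \emph{Arch. Ration. Mech. Anal.}, 149(1):1--22,
1999.

\bibitem{CGnonlocal} R.~M. Colombo and G.~Guerra. Hyperbolic balance laws with a
non local source. \emph{Comm. Partial Differential Equations},
32(12):1917--1939, 2007.

\bibitem{CGfunctional} R.~M. Colombo and G.~Guerra. On the stability functional
for conservation laws. \emph{Nonlinear Anal.}, 69(5-6):1581--1598, 2008.

\bibitem{CGmetric} R.~M. Colombo and G.~Guerra. Differential equations in metric
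spaces with applications. \emph{Discrete Contin. Dyn. Syst.}, 23(3):733--753,
2009.

\bibitem{CG} R.~M. Colombo and G.~Guerra. On general balance laws with boundary.
\emph{J. Differential Equations}, 248(5):1017--1043, 2010. Statements are
numbered as in arXiv:0810.5246.

\bibitem{Dafermos} C.~M. Dafermos. \emph{Hyperbolic Conservation Laws in
Continuum Physics}. Springer, Berlin, second edition, 2005.

\bibitem{DafermosHsiao} C.~M. Dafermos and L.~Hsiao. Hyperbolic systems of
balance laws with inhomogeneity and dissipation. \emph{Indiana Univ. Math. J.},
31(4):471--491, 1982.

\bibitem{DonadelloMarson} C.~Donadello and A.~Marson. Stability of front tracking
solutions to the initial and boundary value problem for systems of conservation
laws. \emph{NoDEA Nonlinear Differential Equations Appl.}, 14(5-6):569--592,
2007.

\bibitem{Goodman} J.~Goodman. \emph{Initial Boundary Value Problems for
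Hyperbolic Systems of Conservation Laws}. PhD thesis, 1982.

\bibitem{HuLeFloch} J.~Hu and P.~G. LeFloch. $L^1$ continuous dependence property
for systems of conservation laws. \emph{Arch. Ration. Mech. Anal.},
151(1):45--93, 2000.

\bibitem{LeFloch} P.~G. LeFloch. Haar method, averaged matrix, wave
cancellations, and $L^1$ stability for hyperbolic systems. \emph{J. Hyperbolic
Differ. Equ.}, 3:701--739, 2006.

\bibitem{ZLH} Y.~Zhuo, Z.~Liu, and F.~Huang. A geometric characterization of
boundary controllability for hyperbolic conservation laws. arXiv:2612.50524.

\end{thebibliography}
}

\end{document}
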